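\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Sharp Fluctuations for Internal DLA\\ with Critical Branching Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Branching IDLA is the variant of Internal Diffusion Limited Aggregation on $\Z^d$ whose explorers are critical branching random walks. Asselah, Silvestri and Taggi showed that its clusters are asymptotically spherical exactly when $d\ge3$. They bounded the deviations from a ball by powers of the radius $n$, and asked for their true order. We determine this order in every dimension. For $d=3$ the boundary fluctuates on the scale $\sqrt n$: it converges uniformly to an explicit Gaussian field on the sphere and obeys a law of the iterated logarithm. For $d=4$ the inner and outer deviations are both of order $\log n$. For $d\ge5$ they are of order $\sqrt{\log n}$ and $\log n$ respectively. We also prove that for $d\le2$ there is no limit shape, spherical or not.
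\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In Internal Diffusion Limited Aggregation (IDLA), simple random walks leave the origin of $\Z^d$ one after the other, and each of them occupies the first vacant site it meets. The model goes back to Meakin and Deutch \cite{MD} and to Diaconis and Fulton \cite{DF}. Lawler, Bramson and Griffeath \cite{LBG} proved that the cluster is asymptotically a Euclidean ball. By the work of Asselah and Gaudilli\`ere \cite{AG1,AG2} and of Jerison, Levine and Sheffield \cite{JLS1,JLS2}, a cluster of radius $n$ deviates from this ball by $O(\log n)$ if $d=2$ and by $O(\sqrt{\log n})$ if $d\ge3$.

Asselah, Silvestri and Taggi \cite{AST} recently replaced the walks by critical Branching Random Walks (BRWs). In their model, called \emph{Branching IDLA} (BIDLA), a particle that is alone at its site stays there. Any further particle is replaced by a random number of children, with law $\nu$, which jump to independent uniform neighbours. We write $A(t)$ for the set of occupied sites once $t$ particles have been added at the origin and all motion has stopped. A formal definition is given in Section~\ref{sec:def}.

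Mass is now conserved only on average, and this changes the behaviour of the model. It is shown in \cite{AST} that $A(t)$ is asymptotically spherical if $d\ge3$, and is not if $d\le2$. Two of the questions raised there are to find the size of the fluctuations for $d\ge3$, which were expected to be polynomial, and to rule out a non-spherical limit shape for $d=2$. We answer both.

\subsection{Statement of results}
As in \cite{AST}, we assume throughout that
\begin{equation}\label{H}\tag{H}
\sum_k k\nu(k)=1,\qquad \sigma^2:=\sum_k(k-1)^2\nu(k)>0,\qquad \sum_k e^{\lambda k}\nu(k)<\infty\ \text{ for some }\lambda>0 .
\end{equation}
Let $B_r=\{x\in\Z^d:\|x\|<r\}$, let $\omega_d$ be the volume of the unit ball of $\R^d$, and let $r(t)=(t/\omega_d)^{1/d}$. The inner and outer deviations are
\[
\delta^I(t)=\inf\{\delta\ge0:B_{r(t)-\delta}\subseteq A(t)\},\qquad
\delta^O(t)=\inf\{\delta\ge0:A(t)\subseteq B_{r(t)+\delta}\}.
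\]
For $d\ge3$, the best bounds known to us are those of \cite[Theorem 1.2]{AST}: almost surely, for large $t$,
\[
\delta^I(t)\le r(t)^{\frac12+\epsilon},\qquad \delta^O(t)\le r(t)^{1-\frac1{2d}+\epsilon}.
\]
(They are stated there with $t$ in place of $r(t)$, but the proof gives this form.)

For a unit vector $e\in\Z^d$, call a finite set $A\ni0$ \emph{$e$-elongated} if, for some $\rho>0$,
\[
\max_{x\in A}x\cdot e\ge12\rho\qquad\text{and}\qquad A\subseteq\{x:\ -3\rho\le x\cdot e\le13\rho,\ \|x-(x\cdot e)e\|\le3\rho\}.
\]

\begin{Theorem}\label{th:main}
Assume \eqref{H}. There are constants $0<c<C<\infty$, depending on $d$ and $\nu$, such that the following holds almost surely.
\begin{itemize}
\item If $d=1,2$, then for every unit vector $e\in\Z^d$ the cluster $A(t)$ is $e$-elongated infinitely often. In particular no rescaling $A(t)/s_t$ converges, in Hausdorff distance, to a compact set with more than one point. For $d=2$ this remains true if translations are allowed.
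\item If $d=3$, then
\[
\limsup_{t\to\infty}\frac{\delta^I(t)}{\sqrt{r(t)\log\log r(t)}}=\limsup_{t\to\infty}\frac{\delta^O(t)}{\sqrt{r(t)\log\log r(t)}}=\sigma\sqrt{\frac{3\log2-1}{3\pi}} .
\]
\item If $d=4$, then for all large $t$
\[
c\log t\le\delta^I(t)\le C\log t,\qquad c\log t\le\delta^O(t)\le C\log t .
\]
\item If $d\ge5$, then for all large $t$
\[
c\sqrt{\log t}\le\delta^I(t)\le C\sqrt{\log t},\qquad c\log t\le\delta^O(t)\le C\log t .
\]
\end{itemize}
\end{Theorem}

The fluctuations are therefore polynomial only in dimension three, and there we can describe the whole boundary. Let $(Y_{\ell m})$ be the real spherical harmonics, orthonormal for the surface measure on $\mathbb S^2$, and let $(g_{\ell m})$ be independent standard Gaussian variables. Set
\begin{equation}\label{eq:field}
\cX=\sigma\sum_{\ell\ge0}\sum_{|m|\le\ell}\sqrt{\frac{3}{(\ell+1)(2\ell+3)(2\ell+5)}}\;g_{\ell m}Y_{\ell m}.
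\end{equation}

\begin{Theorem}\label{th:gauss}
Assume \eqref{H} and $d=3$, and write $n=r(t)$. There are random continuous functions $X_t$ on $\mathbb S^2$ with the following properties.
\begin{itemize}
\item[(i)] Almost surely, for all large $t$ and all $z\in\Z^3\setminus\{0\}$,
\[
\begin{aligned}
\|z\|\le n+X_t(z/\|z\|)-n^{4/9}&\ \Longrightarrow\ z\in A(t),\\
\|z\|\ge n+X_t(z/\|z\|)+n^{4/9}&\ \Longrightarrow\ z\notin A(t).
\end{aligned}
\]
\item[(ii)] $X_t/\sqrt n$ converges in law in $C(\mathbb S^2)$ to a continuous version of $\cX$.
\end{itemize}
Consequently $n^{-1/2}(\delta^I(t),\delta^O(t))$ converges in law to $(\max(-\cX)_+,\max\cX_+)$.
\end{Theorem}

\subsection{Sketch of the proof}
We first explain the scales heuristically. A site at depth $s$ in the cluster topples about $s^2$ times, and each toppling changes the mass by an amount of variance $\sigma^2$. A unit of mass created at distance $s$ from a boundary point moves the boundary there by about $s^{1-d}$. The displacement should thus have variance of order $\sum_{0<\|y\|<n}\|y\|^{4-2d}$, that is, of order
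\begin{equation}\label{eq:V}
V(n):=\begin{cases}n&\text{if }d=3,\\ \log n&\text{if }d=4,\\ 1&\text{if }d\ge5.\end{cases}
\end{equation}
Its maximum should then be at most of order $h=\sqrt{V(n)\log n}$. In addition, branching can build a thin arm of length $\ell$ at a cost only exponential in $\ell$, which produces an outer deviation of order $\log n$.

\subsubsection{Upper bounds}
We work with the odometer $u$, which counts the topplings at each site, and proceed in three steps.
\begin{itemize}
\item[Step 1.] An exponential martingale bounds $u$ from below, and shows that $B_{n-Ch}$ is filled. This is a form of the ghost particle argument of \cite{LBG,AG1}, also used in \cite{AST}. The gain comes from keeping the second order contribution of the ghosts, which cancels most of the variance.
\item[Step 2.] Where $u\le M$, at least a fraction $1/M$ of the arriving particles settle, so that $u$ decays on the length scale $\sqrt M$. Combining all scales, we show that a site topples, while $u\le\e_0r^2$ within distance $r$ of it, with probability at most $Ce^{-cr}$. This is the main new estimate. It is a random version of the non-degeneracy lemma for the obstacle problem \cite{Caf}, and it plays the role of the thin tentacle lemma of \cite{JLS1}.
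\item[Step 3.] A second exponential martingale and a bootstrap give $u\le Ch^2$ outside $B_n$. Step 2 then yields the outer bound.
\end{itemize}

\subsubsection{Lower bounds and the Gaussian limit}
Once $u$ is known to be nearly deterministic, the noise becomes a sum of independent variables. This sum is logarithmically correlated for $d=4$, which gives the lower bound on $\delta^I$. For $d=3$ it is the function $X_t$ of Theorem~\ref{th:gauss}. The remaining lower bounds come from rare local events.

\subsection{Related works and open questions}
Martingales built from discrete harmonic functions are central to \cite{JLS1,JLS2,JLS3}. The deterministic profile with which we compare $u$ comes from the work of Levine and Peres \cite{LP} on the divisible sandpile. For classical IDLA, holes of depth of order $\sqrt{\log n}$ were exhibited in \cite{AG3}, along a subsequence, and our local constructions are in the spirit of that paper. Gaussian limits for classical IDLA are proved in \cite{JLS3}, and on cylinders in \cite{BSY}. The limit in \cite{JLS3} is a random distribution, whereas $\cX$ is a continuous function.

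We do not know whether, for $d\ge4$, the deviations divided by their orders converge to constants. The questions of \cite{AST} on a continuum dynamics in the plane and on subcritical branching are not addressed here.

\subsection*{Organization of the paper}
Section~\ref{sec:def} defines the model and its martingales, and Section~\ref{sec:prelim} contains Green's function estimates. Section~\ref{sec:low} treats $d\le2$. The inner and outer bounds are proved in Sections~\ref{sec:inner} and~\ref{sec:outer}. Section~\ref{sec:lower} gives the matching lower bounds for $d\ge4$, and Section~\ref{sec:three} is devoted to $d=3$.

\subsection*{Notation}
We write $\br x=1+\|x\|$, $B_r(x)=x+B_r$, and $\partial D$ for the exterior boundary of $D\subseteq\Z^d$. For functions on $\Z^d$ we set $(f,g)=\sum_xf(x)g(x)$, $Pf(x)=\frac1{2d}\sum_{y\sim x}f(y)$ and $\Delta=P-\mathrm{Id}$. Constants $c,C$ may depend on $d$ and $\nu$, and change from line to line.

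With $n=r(t)$, an assertion holds \emph{with high probability} (w.h.p.) if, for every $K$, its constants can be chosen depending on $K$ so that it fails with probability at most $n^{-K}$ for large $t$. This notion is stable under union bounds over polynomially many events. By Borel--Cantelli, such an assertion holds almost surely for all large $t$.

\section{Definition of BIDLA}\label{sec:def}
\subsection{Stacks of instructions}
We use the site-wise construction of \cite[Appendix A]{AST}, which follows \cite{RS}. For $y\in\Z^d$ and $j\ge1$, independently, sample $k_{y,j}$ with law $\nu$ and place $k_{y,j}$ particles on independent uniform neighbours of $y$. The resulting configuration $\tau_{y,j}:\Z^d\to\N$ is called an \emph{instruction}. The $j$-th \emph{toppling} of $y$ removes one particle from $y$ and adds $\tau_{y,j}$. It is \emph{legal} if $y$ holds at least two particles. The \emph{odometer} $w$ of a sequence of topplings counts the topplings at each site. Such a sequence turns a configuration $\eta$ into
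\[
\eta+I(w)-w,\qquad\text{where}\quad I(w)=\sum_y\sum_{j\le w(y)}\tau_{y,j}.
\]

To \emph{stabilize} a finite configuration $\eta$ in $D\subseteq\Z^d$, we perform legal topplings in $D$ until none is left. Particles outside $D$ are \emph{frozen}. The number of particles is a nonnegative integer-valued martingale which moves with probability $1-\nu(1)>0$ at each step, so the procedure ends almost surely.

If $w:\Z^d\to\N$ satisfies $w\ge\eta+I(w)-1$ on $D$, then every legal sequence in $D$ has odometer at most $w$. Indeed, just before the first toppling that exceeds $w$, the site concerned would hold at most one particle. By this \emph{least action principle}, the final odometer $u_D$ and the final configuration $\eta_D$ do not depend on the order of the topplings. Moreover $u_D$ increases with $D$, and decreases when particles are deleted from the instructions.

Except in Section~\ref{sec:low}, we take $\eta=t\1_0$ and write $u=u_{\Z^d}$. Then $A=A(t)$ is the set of sites that ever hold a particle, and $\eta_{\Z^d}=\1_A$. For every $D$, each site of $\{u_D\ge1\}$ is joined to the origin by a path in that set.

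\subsection{Martingales}
For $f:\Z^d\to\R$, the variable $\zeta_{y,j}(f)=(\tau_{y,j},f)-Pf(y)$ is centred, and its variance is at least $\sigma^2Pf(y)^2$. Summing over the topplings gives
\begin{equation}\label{eq:green}
(\eta_D-\eta,f)=(u_D,\Delta f)+\cM_D(f),\qquad \cM_D(f):=\sum_y\sum_{j\le u_D(y)}\zeta_{y,j}(f).
\end{equation}
We write $\cM=\cM_{\Z^d}$.

\begin{Lemma}\label{lem:mart}
Let $w$ be the odometer of an almost surely finite sequence of topplings, legal or not, in which each site is chosen as a function of the instructions already used. For each $(y,j)$, let $a_{y,j}$ be a deterministic function of $\tau_{y,j}$. If $\E e^{a_{y,j}}<\infty$ for all $(y,j)$, then
\begin{equation}\label{eq:super}
\E\exp\Big(\sum_y\sum_{j\le w(y)}\big(a_{y,j}-\log\E e^{a_{y,j}}\big)\Big)\le1 .
\end{equation}
Suppose instead that $\E a_{y,j}=0$ and $|a_{y,j}|\le(1+k_{y,j})b_{y,j}$, with $b_{y,j}$ deterministic. For a deterministic $U:\Z^d\to\N$, let $B$ be the sum of the $b_{y,j}^2$, and $b$ the supremum of the $b_{y,j}$, over $y\in\Z^d$ and $j\le U(y)$. Then, for $s\ge1$,
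\begin{equation}\label{eq:bern}
\P\Big(w\le U,\ \Big|\sum_y\sum_{j\le w(y)}a_{y,j}\Big|>C(\sqrt{sB}+sb)\Big)\le2e^{-s}.
\end{equation}
\end{Lemma}
\begin{proof}
Each new instruction is independent of the past. The exponential in \eqref{eq:super} is thus the last value of a positive martingale started at $1$, and Fatou's lemma applies. For \eqref{eq:bern}, apply \eqref{eq:super} to $\lambda a_{y,j}\1_{j\le U(y)}$. By \eqref{H}, $\log\E e^{\lambda a_{y,j}}\le C\lambda^2b_{y,j}^2$ when $|\lambda|b\le c$, and it remains to optimize over $\lambda$.
\end{proof}
We call $B$ the \emph{variance bound} of the sum. Taking $w=U$, we see that \eqref{eq:bern} also covers sums with a deterministic range.

Define the nonlinear operator $\cL f(y)=\log\E e^{(\tau_{y,1},f)}-f(y)$. By \eqref{H} there is $c_0>0$ such that, whenever $\sup|f|\le c_0$,
\begin{equation}\label{eq:L}
0\le\cL f(y)-\Delta f(y)\le C\max_{x\sim y}f(x)^2 .
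\end{equation}
For such $f$, the choice $a_{y,j}=(\tau_{y,j},f)$ in \eqref{eq:super} gives
\begin{equation}\label{eq:exp}
\E\exp\big((\eta_D-\eta,f)-(u_D,\cL f)\big)\le1 .
\end{equation}

\section{Preliminaries}\label{sec:prelim}
In this section $d\ge3$ and $R$ is large. The Green's function of the simple random walk $S$ satisfies \cite[Theorem 4.3.1]{LL}
\begin{equation}\label{eq:G}
G(x)=a_d\|x\|^{2-d}+O(\|x\|^{-d}),\qquad a_d=\frac2{(d-2)\omega_d}.
\end{equation}
Let $G_R(x,y)$ be the Green's function of the walk killed on leaving $B_R$, set to $0$ if $x$ or $y$ is outside $B_R$. We write $G_Rg=\sum_yG_R(\cdot,y)g(y)$. Define $\delta_R(x)=1+(R-\|x\|)_+$ and
\[
\Gamma_R(x,y)=\frac{\br{x-y}^{2-d}\,\delta_R(x)\delta_R(y)}{(\delta_R(x)+\delta_R(y)+\|x-y\|)^2},\qquad
\Psi_R(x)=\delta_R(x)^2\Big(\frac R{\br x}\Big)^{d-2}.
\]
Note that $\Gamma_R(x,y)\le\br{x-y}^{2-d}$, and that $\Gamma_R$ changes by a bounded factor when an argument moves to a neighbour. We often use the elementary inequality
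\begin{equation}\label{eq:3G}
\br{x-y}^{2-d}\br{y-z}^{2-d}\le C\br{x-z}^{2-d}\big(\br{x-y}^{2-d}+\br{y-z}^{2-d}\big).
\end{equation}

\begin{Lemma}\label{lem:green}
For $x,z\in B_R$ and $s\ge0$,
\begin{itemize}
\item[(i)] $G_R(x,z)\le C\Gamma_R(x,z)$;
\item[(ii)] $\sum_{y\in B_R}\Gamma_R(x,y)\Gamma_R(y,z)^2\le CV(R)\Gamma_R(x,z)$;
\item[(iii)] $\sum_{y\in B_R}\Psi_R(y)\Gamma_R(y,z)^2\le CV(R)\Psi_R(z)$;
\item[(iv)] $\sum_{s\le\|y\|<s+1}\Gamma_R(y,z)\le C\min\{\delta_R(z),1+(R-s)_+\}$.
\end{itemize}
\end{Lemma}
\begin{proof}
Item (i) is essentially \cite[Lemma 3.5]{AST}, and we include a short proof. Write $\delta=\delta_R$. Let $r\ge\delta(x)$, let $T$ be the exit time from $B_R\cap B_r(x)$ of a walk started at $x$, and let $e$ be a unit vector with $x\cdot e=\|x\|$. The martingale $R+1-S_k\cdot e$ starts from $\delta(x)$, has increments of variance $1/d$, and stays in $[0,3r]$ until $T$. Hence $\E\|S_T-x\|^2=\E T\le3dr\delta(x)$. So the walk gets to distance $r$ before leaving $B_R$ with probability at most $C\delta(x)/r$. We use this with $r=\|x-z\|/4$, first at $x$ and then, by symmetry of $G_R$, at $z$. With the Markov property and \eqref{eq:G} we obtain
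\[
G_R(x,z)\le C\br{x-z}^{2-d}\min\Big\{1,\frac{\delta(x)}{\br{x-z}}\Big\}\min\Big\{1,\frac{\delta(z)}{\br{x-z}}\Big\}\le C\Gamma_R(x,z).
\]

For (ii) and (iii), note that
\begin{equation}\label{eq:ratio}
\Gamma_R(y,z)\le\br{y-z}^{2-d}\,\delta(z)/\delta(y).
\end{equation}
If $\|x-y\|\ge\|y-z\|$, the triangle inequality gives $\Gamma_R(x,y)\le C\Gamma_R(x,z)\delta(y)/\delta(z)$. Multiplying by \eqref{eq:ratio}, and exchanging $x$ and $z$ in the opposite case, we get
\[
\Gamma_R(x,y)\Gamma_R(y,z)\le C\Gamma_R(x,z)\big(\br{x-y}^{2-d}+\br{y-z}^{2-d}\big).
\]
Since $\sum_{y\in B_R}\br{x-y}^{2-d}\br{y-z}^{2-d}\le CV(R)$ by Cauchy--Schwarz, (ii) follows. By \eqref{eq:ratio}, the sum in (iii) is at most $\delta(z)^2R^{d-2}\sum_{y\in B_R}\br y^{2-d}\br{y-z}^{4-2d}$, and we conclude by \eqref{eq:3G}.

Finally, let $m=1+(R-s)_+$. The shell in (iv) has at most $C2^{i(d-1)}$ points within distance $2^i$ of $z$. So the sum is at most $C\sum_{i\ge0}2^im\delta(z)(m+\delta(z)+2^i)^{-2}\le C\min\{m,\delta(z)\}$.
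\end{proof}

The deterministic profile of the odometer, and its continuum version, are
\[
\varphi_R=G_R(\omega_dR^d\1_0-\1_{B_R}),\qquad \Phi_R(x)=\frac2{d-2}R^d\|x\|^{2-d}+\|x\|^2-\frac d{d-2}R^2 .
\]
For $0<\|x\|\le2R$, the function $\Phi_R(x)$ is comparable to $(R-\|x\|)^2(R/\|x\|)^{d-2}$.

\begin{Lemma}\label{lem:phi}
On $B_R$ we have $c\Psi_R-C\le\varphi_R\le C\Psi_R$, and $\varphi_R(x)=\Phi_R(x)+O((R/\|x\|)^d)$ for $x\ne0$. Moreover, if $R'\ge R$ and $0\le a\le R$, then on $B_{R'}$
\begin{equation}\label{eq:psi}
G_{R'}(\omega_dR^d\1_0-\1_{B_{R-a}})=\varphi_R+O\big((1+a)\delta_{R'}\big).
\end{equation}
\end{Lemma}
\begin{proof}
As in \cite{LP}, consider $\gamma=\omega_dR^dG+\|\cdot\|^2-\frac d{d-2}R^2$. By \eqref{eq:G}, $\gamma=\Phi_R+O((R/\|\cdot\|)^d)$, so $\gamma=O(1)$ on $\partial B_R$. Since $\gamma-\varphi_R$ is harmonic in $B_R$, we get $\varphi_R=\gamma+O(1)$ there. This gives the first two claims (for bounded $\|x\|$, use $G(x)>0$).

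On $\Z^d$ we have $-\Delta\varphi_R=\omega_dR^d\1_0-\1_{B_R}-\mu$, where $\mu=\1_{\partial B_R}P\varphi_R$ is bounded. The two main terms in \eqref{eq:psi} thus differ by $G_{R'}(\mu+\1_{B_R\setminus B_{R-a}})$, which is bounded by Lemma~\ref{lem:green}(i) and (iv).
\end{proof}

Finally we compare $G_R$ with the Poisson kernel
\[
p(y,z)=\frac{\|z\|^2-\|y\|^2}{d\omega_d\|z\|\,\|y-z\|^d}.
\]

\begin{Lemma}\label{lem:poisson}
Let $y,z\in B_R$ and $\delta=R-\|z\|$. If $2d\le\delta\le R/2$ and $\|y-z\|\ge\delta$, then
\[
G_R(y,z)=2d\,\delta\,p(y,z)+O\big(\delta^2\|y-z\|^{-d}+\|y-z\|^{1-d}\log R\big).
\]
\end{Lemma}
\begin{proof}
Let $z^*=R^2z/\|z\|^2$ and $q(y)=(R^2-\|y\|^2)(R^2-\|z\|^2)/R^2$. The continuum Green's function is
\[
\begin{aligned}
g(y)&=a_d\big(\|y-z\|^{2-d}-(R/\|z\|)^{d-2}\|y-z^*\|^{2-d}\big)\\
&=a_d\big(\|y-z\|^{2-d}-(\|y-z\|^2+q(y))^{1-d/2}\big).
\end{aligned}
\]
Here $q(y)=2\delta(\|z\|^2-\|y\|^2)/\|z\|+O(\delta^2)$ and $0\le q(y)\le C\delta\|y-z\|$. Taylor's formula gives $g(y)=2d\delta p(y,z)+O(\delta^2\|y-z\|^{-d})$.

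Let $z^\circ$ be a lattice point nearest to $z^*$, and let $F=G(\cdot-z)-(R/\|z\|)^{d-2}G(\cdot-z^\circ)$. On $B_R\cup\partial B_R$ we have $\|\cdot-z^*\|\ge c\|\cdot-z\|$, so $F=g+O(\|\cdot-z\|^{1-d})$ away from $z$. For $w\in\partial B_R$ we have $q(w)=O(\delta)$, hence $F(w)=O(\|w-z\|^{1-d})$.

Now $G_R(y,z)=F(y)-\E_yF(S_T)$, where $T$ is the exit time from $B_R$. Exit points $w$ with $\|w-z\|\ge\|y-z\|/2$ contribute $O(\|y-z\|^{1-d})$. For the others, Lemma~\ref{lem:green}(i) gives $\P_y(S_T=w)\le C\delta_R(y)\|y-w\|^{-d}\le C\|y-z\|^{1-d}$. We conclude using $\sum_{w\in\partial B_R}\|w-z\|^{1-d}\le C\log R$.
\end{proof}

\section{No limit shape in dimensions 1 and 2}\label{sec:low}
We need one fact on BRWs: under \eqref{H}, a BRW started at $0$ leaves $B_\rho$ with probability at most $C/\rho^2$. See \cite{AS}, as quoted in \cite[Proposition 3.1]{AST}, and also \cite{LS}.

\begin{Proposition}\label{prop:low}
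Let $d\le2$. There are $\Lambda,\rho_0,c>0$ such that the following holds. For all integers $\rho\ge\rho_0$ and $t\in[\Lambda\rho^2,2\Lambda\rho^2]$, and every $A_0\subseteq[-\rho,\rho]^d$, the stabilization of $\eta=\1_{A_0}+t\1_0$ is $e_1$-elongated with probability at least $c$.
\end{Proposition}
\begin{proof}
We first stabilize in $D=(-2\rho,12\rho)\times(-2\rho,2\rho)^{d-1}$. For $\Lambda$ large we have $|\eta|\le2t$, where $|\cdot|$ denotes total mass. Since $\Delta\|x\|^2=1$, applying \eqref{eq:green} to $\|x\|^2$ after a bounded number of topplings, and letting this number grow, gives $\E|u_D|\le Ct\rho^2$.

Let $f(x)$ be the probability that a random walk from $x$ exits $D$ through the face $\{x_1=12\rho\}$. By the invariance principle, $f(0)\ge c_1>0$. Both $\cM_D(f)$ and $\cM_D(1)$ have second moment at most $C\E|u_D|\le Ct^2/\Lambda$. So, for $\Lambda$ large, with probability at least $1/2$ we have $|\cM_D(f)|\le c_1t/2$ and $|\cM_D(1)|\le t$. On this event, by \eqref{eq:green}, at most $3t$ particles are frozen. At least $c_1t/2-|D|>0$ of them lie on the face $\{x_1=12\rho\}$.

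We finish the stabilization by letting each frozen particle follow an independent BRW, whose branches are cut where particles settle. With probability at least $(1-C/\rho^2)^{3t}\ge c$, none of these BRWs travels a distance $\rho$. The final cluster is then $e_1$-elongated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for $d\le2$]
Given the current cluster, choose $\rho\ge\rho_0$ larger than its radius, add $\lceil\Lambda\rho^2\rceil$ particles, and repeat. Whatever the past, each round ends in an $e_1$-elongated cluster with probability at least $c$. So this happens infinitely often almost surely, and by symmetry the same holds for every $e$.

The quantity $(\max_Ax_1+\min_Ax_1)/\max_A\|x\|$ is scale invariant and continuous for the Hausdorff distance. It exceeds $1/2$ on $e_1$-elongated sets and is less than $-1/2$ on $(-e_1)$-elongated sets, so no rescaling converges. For $d=2$, the width of $A(t)$ is infinitely often at least twice its height, and conversely. This rules out convergence after translation.
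\end{proof}
Taking $A_0=\emptyset$ shows that $A(t)$ is $e$-elongated with probability at least $c$ for every large $t$. Convergence in probability to a deterministic shape is therefore excluded as well.

\section{The inner bound for $d>2$}\label{sec:inner}
From now on $d\ge3$, and we write
\[
n=r(t),\qquad V=V(n),\qquad h=\sqrt{V\log n}.
\]
This section and the next prove the following result, which contains the upper bounds of Theorem~\ref{th:main} for $d\ge4$.

\begin{Theorem}\label{th:odo}
With high probability, $B_{n-Ch}\subseteq A\subseteq B_{n+C(h+\log n)}$ and
\begin{equation}\label{eq:odo}
|u(z)-\varphi_n(z)|\le Ch\,(\delta_n(z)+h)\Big(\frac n{\br z}\Big)^{d-2}\qquad\text{for all }z\in\Z^d.
\end{equation}
\end{Theorem}

Since $u\ge u_{B_n}$, the inner inclusion and the lower bound on $u$ follow from the next proposition.

\begin{Proposition}\label{prop:inner}
With high probability, $u_{B_n}(z)\ge\varphi_n(z)-Ch(\delta_n(z)+h)(n/\br z)^{d-2}$ for all $z\in B_n$, and $u_{B_n}\ge1$ on $B_{n-Ch}$.
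\end{Proposition}
\begin{proof}
If $\delta_n(z)<h$, the first claim is trivial because $\varphi_n(z)\le Ch^2$. Fix $z$ with $\delta_n(z)\ge h$, and a small $\lambda>0$. Let $\ell^y$ be the number of individuals at $z$ in a BRW started from $y$ and killed outside $B_n$. Set $f(y)=\log\E e^{-\lambda\ell^y}$. Then $f=0$ off $B_n$, and $-\lambda G_n(\cdot,z)\le f\le0$ by Jensen's inequality. The branching property gives $\cL f=\lambda\1_z$ on $B_n$. By \eqref{eq:L} and Lemma~\ref{lem:green}(i),
\[
-\Delta f=-\lambda\1_z+O\big(\lambda^2\Gamma_n(\cdot,z)^2\big)\qquad\text{on }B_n.
\]
As $f\le0$ and $\eta_{B_n}\le1$ on $B_n$, we have $(\eta_{B_n},f)\ge(\1_{B_n},f)$. So \eqref{eq:exp} gives
\[
\E e^{-\lambda u_{B_n}(z)}\le e^{(t\1_0-\1_{B_n},f)}=e^{(\varphi_n,-\Delta f)}\le\exp\big(-\lambda\varphi_n(z)+C\lambda^2V\Psi_n(z)\big),
\]
where the last step uses Lemma~\ref{lem:phi} and Lemma~\ref{lem:green}(iii). By Markov's inequality, w.h.p.
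\[
u_{B_n}(z)\ge\varphi_n(z)-C\lambda V\Psi_n(z)-C\lambda^{-1}\log n .
\]
The choice $\lambda=ch/(V\delta_n(z))$, which is at most $c/V$, proves the first claim. The second follows because $\varphi_n\ge c\Psi_n-C$.
\end{proof}

\section{The outer bound for $d>2$}\label{sec:outer}
\subsection{The capped process}
Fix $x\in\Z^d$, $r\ge1$ and an integer $M\ge4$, and let $Q=B_r(x)$. Start from the empty configuration and force $M$ topplings at each site of $\partial Q$. Then perform legal topplings in $Q$, but at most $M$ at each site, until no more are possible. Let $v=v_{x,r,M}$ be the resulting odometer. It depends only on the instructions in $Q\cup\partial Q$. For every $D$,
\begin{equation}\label{eq:comp}
0\notin Q\ \text{ and }\ u_D\le M\text{ on }Q\cup\partial Q\quad\Longrightarrow\quad u_D\le v\text{ on }Q .
\end{equation}
Indeed, suppose that in the stabilization in $D$ some toppling in $Q$ exceeds $v$, and let the first one occur at $y$. Then $v(y)<M$, so $I(v)(y)-v(y)\le1$, and this toppling is not legal.

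\begin{Lemma}\label{lem:cap}
There are $c_1,c,C>0$ such that, with $\lambda=c_1/V(\sqrt M)$,
\[
\E e^{\lambda v(x)}\le\exp\big(C\lambda Me^{-cr/\sqrt M}\big).
\]
\end{Lemma}
\begin{proof}
Let $m=1/M$, and let $T$ be the exit time of the random walk from $Q$. Set
\[
g(y,y')=\sum_{k\ge0}(1+m)^{-k-1}\P_y(S_k=y',\,k<T).
\]
This kernel is symmetric, vanishes off $Q$, and inverts $m-\Delta$ in $Q$. The process $(1+m)^{-k}\sum_{i\le d}\cosh((S_k-S_0)\cdot e_i/\sqrt M)$ is a supermartingale. Hence the time $T_s$ needed to travel a distance $s$ satisfies
\begin{equation}\label{eq:exit}
\E(1+m)^{-T_s}\le Ce^{-2as/\sqrt M},\qquad a=\frac1{2\sqrt d}.
\end{equation}
Let $W(y)=\br y^{2-d}e^{-a\|y\|/\sqrt M}$ and $w=W(\cdot-x)$. Taking $s=\|y-y'\|/2$ and using \eqref{eq:G}, we get $g(y,y')\le CW(y-y')$.

As $W$ is radially decreasing, $\sum_{y'}\br{y-y'}^{2-d}w(y')\le2\sum_{y'}\br{y'}^{2-d}W(y')\le CV(\sqrt M)$ for every $y$. Together with \eqref{eq:3G} and the triangle inequality in the exponent, this gives
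\[
\sum_{y'}g(y,y')w(y')^2\le CV(\sqrt M)\,w(y).
\]

Our test function is
\[
f=\lambda g(\cdot,x)+C_1\lambda^2\sum_{y'}g(\cdot,y')w(y')^2 .
\]
If $c_1$ is small in terms of $C_1$, then $0\le f\le C\lambda w$ with $C$ independent of $C_1$. So, by \eqref{eq:L}, we can fix $C_1$ large and then $c_1$ small so that
\begin{equation}\label{eq:supersol}
\cL f\le mf-\lambda\1_x\qquad\text{on }Q.
\end{equation}
On $\partial Q$ we have $f=0$ and $\cL f\le CPf$. Moreover $\sum_{y\in\partial Q}Pg(\cdot,y')(y)=\E_{y'}(1+m)^{-T}$ for $y'\in Q$. By \eqref{eq:exit},
\begin{equation}\label{eq:flux}
\sum_{y\in\partial Q}\cL f(y)\le Ce^{-ar/\sqrt M}\Big(\lambda+\lambda^2\sum_{y'}w(y')^2e^{a\|y'-x\|/\sqrt M}\Big)\le C\lambda e^{-ar/\sqrt M}.
\end{equation}

By \eqref{eq:super}, $\E\exp\big((I(v)-v,f)-(v,\cL f)\big)\le1$. A site of $Q$ that has toppled keeps at least one particle, so
\[
I(v)-v\ge\1_{\{v\ge1\}}\ge mv\qquad\text{on }Q.
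\]
By \eqref{eq:supersol} and \eqref{eq:flux}, the exponent is therefore at least $\lambda v(x)-C\lambda Me^{-ar/\sqrt M}$.
\end{proof}

\subsection{Thin arms are unlikely}
\begin{Proposition}\label{prop:thin}
There are $\e_0,c,C>0$ such that, for all $t$, $D$, $r\ge1$ and $z$ with $\|z\|\ge r$,
\[
\P\big(u_D(z)\ge1,\ u_D\le\e_0r^2\text{ on }B_r(z)\big)\le Ce^{-cr}.
\]
\end{Proposition}
\begin{proof}
We cover a path of toppled sites by balls in which the capped process is unusually large, and then count the possible coverings.

\emph{Bad pairs.} Let $j_0$ be a large integer, and for $j\ge j_0$ let $r_j=2^{j_0+j}$. Call $(x,j)$ \emph{bad} if $v_{x,r_j,4^j}(x)$ exceeds $4^{j-1}$ when $j>j_0$, or is nonzero when $j=j_0$. For $j_0$ large,
\begin{equation}\label{eq:bad}
\P\big((x,j)\text{ is bad}\big)\le Ce^{-c_22^j},
\end{equation}
with $C$ and $c_2$ independent of $j_0$. For $j>j_0$ this follows from Lemma~\ref{lem:cap} and Markov's inequality, since $\lambda M\ge c\sqrt M$. For $j=j_0$, the lemma and Jensen's inequality give $\E v(x)\le C4^{j_0}e^{-c2^{j_0}}$, which suffices.

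\emph{Covering.} Let $J$ be the least $j\ge j_0$ with $4^j\ge\e_0r^2$. If $\e_0$ is small in terms of $j_0$, and $r$ is large, then $4r_J\le r/4$. Suppose that the event in the statement occurs. Then there is a path $\pi$ in $\{u_D\ge1\}$ from $z$ to $\partial B_{r/2}(z)$, which we stop at its first visit there.

Given $x\in\pi$, set $x_{j_0}=x$ and continue as follows. If $u_D\le4^j$ on $B_{r_j}(x_j)\cup\partial B_{r_j}(x_j)$, stop. Otherwise, pick in this set a site $x_{j+1}$ with $u_D(x_{j+1})>4^j$. We have $\|x_j-x\|<2r_j$, so all the sets inspected up to level $J$ lie in $B_r(z)$. The procedure therefore stops at some $j\le J$, and $(x_j,j)$ is bad by \eqref{eq:comp}.

Thus $\pi$ is covered by Euclidean balls with centre $y$ and radius $2r_j$, where $(y,j)$ is bad. By Vitali's lemma, we can select disjoint ones whose threefold dilations cover $\pi$. Among these we find distinct bad pairs $(y_1,j_1),\dots,(y_k,j_k)$ such that
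\[
\|y_1-z\|\le6r_{j_1},\qquad\|y_i-y_{i+1}\|\le6r_{j_i}+6r_{j_{i+1}}+1,\qquad13\sum_ir_{j_i}\ge r/2 .
\]

\emph{Counting.} Pairs with disjoint balls are bad independently, since they use disjoint sets of instructions. Given the levels $j_i$, there are at most $\prod_iCr_{j_i}^{2d}$ choices for the centres. Let $\beta=c_22^{-j_0-1}$. By \eqref{eq:bad} and $r_j\le4^j$, our probability is at most
\[
e^{-\beta r/26}\sum_{k\ge1}\Big(\sum_{j\ge j_0}Cr_j^{2d}e^{\beta r_j-c_22^j}\Big)^k\le e^{-\beta r/26}\sum_{k\ge1}\Big(\sum_{j\ge j_0}C4^{2dj}e^{-c_22^{j-1}}\Big)^k .
\]
The inner sum is less than $1/2$ if $j_0$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{th:odo}}
Let $\tilde u=u_{B_{2n}}$ and $\tilde\eta=\eta_{B_{2n}}$.

\begin{Lemma}\label{lem:upper}
There is $C_*\ge1$ such that, with high probability, for all integers $R\in[n,4n]$ and all $z\in B_R$ with $\delta_R(z)\ge h$,
\begin{equation}\label{eq:upper}
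\tilde u(z)\le\varphi_n(z)+Ch\,\delta_R(z)\Big(\frac n{\br z}\Big)^{d-2}+C_*\max_{\partial B_R}\tilde u .
\end{equation}
\end{Lemma}
\begin{proof}
Fix $R$ and $z$, and write $\Gamma=\Gamma_R(\cdot,z)$. For $0<\lambda\le c/V$, let
\[
f=\lambda G_R(\cdot,z)+C_1\lambda^2G_R(\Gamma^2).
\]
We choose $C_1$ large and then $c$ small, as for \eqref{eq:supersol}. By Lemma~\ref{lem:green}(i)--(ii) and \eqref{eq:L}, we have $0\le f\le C\lambda\Gamma$, and $\cL f\le-\lambda\1_z$ on $B_R$. On $\partial B_R$ we have $0\le\cL f\le C\lambda\Gamma$, and elsewhere $\cL f=0$. Lemma~\ref{lem:green}(iv) then gives
\[
(\tilde u,\cL f)\le-\lambda Z,\qquad Z:=\tilde u(z)-C_*\max_{\partial B_R}\tilde u .
\]

By Proposition~\ref{prop:inner}, the event $\mathcal E=\{\tilde\eta\ge1\text{ on }B_{n-a}\}$ holds w.h.p.\ for $a=Ch$. Let $\psi=G_R(t\1_0-\1_{B_{n-a}})$. By \eqref{eq:exp},
\[
\E[e^{\lambda Z};\mathcal E]\le e^{(t\1_0-\1_{B_{n-a}},f)}=\exp\big(\lambda\psi(z)+C_1\lambda^2(\psi,\Gamma^2)\big).
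\]
By \eqref{eq:psi}, $\psi=\varphi_n+O(h\delta_R)$, so $|\psi|\le C(\Psi_R+h^2)$ on $B_R$. Since $\delta_R(z)\ge h$, Lemma~\ref{lem:green}(iii) gives $(\psi,\Gamma^2)\le CV\Psi_R(z)$. We conclude by Markov's inequality with $\lambda=ch/(V\delta_R(z))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:odo}]
Let $M=\max_{\|y\|\ge n}\tilde u(y)$. We first show that $M\le Ch^2$ w.h.p. Taking $R=\lceil3n\rceil$ in \eqref{eq:upper} gives the rough bound $M\le Chn$.

Let $\theta=1/(2C_*)$. By Lemma~\ref{lem:cap}, there is a constant $L$ such that, for $4\le m\le n^2$,
\[
\P\big(v_{x,L\sqrt m,m}(x)>\theta m\big)\le e^{-c\theta m/V}.
\]
As $h^2=V\log n$, w.h.p.\ none of these events occurs for $x\in B_{2n}$ and integers $m\in[C_2h^2,n^2]$, provided $C_2$ is large. Suppose that $M\ge C_2h^2$. Then \eqref{eq:comp} shows that $\tilde u(x)\le\theta M$ whenever $\|x\|\ge R_0:=n+L\sqrt M+1$. So $M$ is attained at some $z\in B_{R_0}\setminus B_n$. We apply \eqref{eq:upper} at this $z$ with $R=\lceil R_0+h\rceil$, which is at most $4n$ by the rough bound, and find
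\[
M\le Ch(L\sqrt M+h)+M/2 .
\]
Hence $M\le Ch^2$ in all cases. Using \eqref{eq:upper} once more, with $R=\lceil n+h\rceil$, gives the upper bound in \eqref{eq:odo} for $\tilde u$.

Now let $r=C_3(h+\log n)$ with $C_3$ large. If $n+r\le\|z\|<n+r+1$, then $\tilde u\le M\le\e_0r^2$ on $B_r(z)$. By Proposition~\ref{prop:thin}, w.h.p.\ $\tilde u$ vanishes at all such $z$, and hence everywhere outside $B_{n+r}$. No particle is then frozen, so $u=\tilde u$ and $A\subseteq B_{n+r+1}$.
\end{proof}

On the event of Theorem~\ref{th:odo}, $u$ is bounded by a deterministic function of total mass $O(n^{d+2})$. Since $u_D\le u$, \eqref{eq:bern} shows that for each deterministic $D$ and $f$, w.h.p.
\begin{equation}\label{eq:mass}
|\cM_D(f)|\le Cn^{d/2+1}\sqrt{\log n}\,\sup|f| .
\end{equation}

\section{Lower bounds for $d\ge4$}\label{sec:lower}
The three propositions of this section complete the proof of Theorem~\ref{th:main} for $d\ge4$.

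\subsection{Long arms}
\begin{Proposition}
If $d\ge4$, then $\delta^O(t)\ge c\log n$ with high probability.
\end{Proposition}
\begin{proof}
Let $\e>0$ be small, and stabilize in $B_R$ with $R=n-\e\log n$. By \eqref{eq:green} and \eqref{eq:mass}, w.h.p.\ the number of frozen particles is at least
\[
t-|B_R|-Cn^{d-1}\sqrt{\log n}\ge c\e n^{d-1}\log n .
\]
By Theorem~\ref{th:odo} and \eqref{H}, w.h.p.\ each neighbour of $\partial B_R$ topples at most $C\log^2n$ times, and each toppling creates at most $C\log n$ particles. Since $|\partial B_R|\le Cn^{d-1}$, at least $n^{d-1}/\log^3n$ sites of $\partial B_R$ hold two or more particles.

For such a site $x$, choose a unit vector $e\in\Z^d$ with $x\cdot e\ge\|x\|/\sqrt d$. Consider the segment $x,x+e,\dots,x+\ell e$, where $\ell=\lceil2\sqrt d\,\e\log n\rceil$. It lies outside $B_R$, and $\|x+\ell e\|\ge n+\e\log n$. If the first instruction at each of its first $\ell$ sites sends at least two particles to the next site, then $x+\ell e\in A$. This event has probability $q^\ell$, where $q=\P(\tau_{0,1}(e)\ge2)>0$, and $q^\ell\ge1/n$ if $\e$ is small.

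We can select $n^2$ disjoint segments. Their instructions are independent of the stabilization in $B_R$, so they all fail with probability at most $e^{-n}$.
\end{proof}

\subsection{Deep holes in dimension four}
\begin{Proposition}
If $d=4$, then $\delta^I(t)\ge c\log n$ with high probability.
\end{Proposition}
\begin{proof}
Let $\rho=\sqrt n$, $R=n+2\rho$ and $\mathcal Z=B_{n+\rho+1}\setminus B_{n+\rho}$. For $z\in\mathcal Z$, set $f_z=G_R(\cdot,z)/\rho$, so that $0\le f_z\le C\br{\cdot-z}^{-3}$. On the event of Theorem~\ref{th:odo} we have $(u,\Delta f_z)=0$. So \eqref{eq:green} and \eqref{eq:psi} give
\[
\cM(f_z)=(\1_A-t\1_0,f_z)\ge(\1_{B_{n-\delta^I(t)}}-t\1_0,f_z)\ge-C(1+\delta^I(t)).
\]
It therefore suffices to show that $\min_{z\in\mathcal Z}\cM(f_z)\le-c\log n$ w.h.p.

\emph{Reduction to independent sums.} Theorem~\ref{th:odo} provides deterministic functions $U^\pm:\Z^4\to\N$, supported in $B_{n+C\log n}$, such that $U^-\le u\le U^+$ w.h.p. They differ from $\varphi_n$ by at most the right side of \eqref{eq:odo}. Let
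\[
Y(z)=\sum_y\sum_{j\le U^-(y)}\zeta_{y,j}(f_z).
\]
All sites involved satisfy $\|y-z\|\ge\rho/2$. The difference $\cM(f_z)-Y(z)$ is the sum over $U^-(y)<j\le u(y)$. Its variance bound is at most $C\sum_yh\|y-z\|^{-5}(n/\br y)^2\le Ch/\rho$, so it is $O(1)$ w.h.p.\ by \eqref{eq:bern}.

For any $s$, the sites with $s\le\|y-z\|<2s$ contribute at most $C$ to the variance bound of $Y(z)$. If $C\rho\le s\le n/2$, they contribute at least $c$ to its variance. Indeed, at least $cs^4$ of them satisfy $n-\|y\|\ge s/2$. For these, $U^-(y)\ge cs^2$, and $Pf_z(y)\ge cs^{-3}$ by Lemma~\ref{lem:poisson}.

\emph{The minimum of $Y$.} Fix a small $\alpha\in(0,1/4)$ and a large integer $J$. For some $\e=\e(J)>0$, there are disjoint balls $W_1,\dots,W_J$ of radius $2\e n$ centred on the sphere of radius $n$. For each $i$, choose $\lceil n^\alpha\rceil$ points of $\mathcal Z$ within distance $\e n$ of the centre of $W_i$, at mutual distances at least $2n^{1-\alpha}$. For such a point $z$, write $Y(z)=Y_1(z)+Y_2(z)+Y_3(z)$. The three terms collect the sites $y$ in $B_{n^{1-\alpha}}(z)$, in the rest of $W_i$, and outside $W_i$.

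The variables $Y_1(z)$ are independent, with variance at least $c\log n$. The Berry--Esseen theorem applies to them with error $O(\rho^{-3})$, so
\[
\P\big(Y_1(z)\le-c\sqrt\alpha\log n\big)\ge n^{-2\alpha/3}.
\]
The variance bound of $Y_2(z)$ is at most $C\alpha\log n$. By \eqref{eq:bern}, $\P(|Y_2(z)|>C\alpha\log n)\le2n^{-2\alpha}$. Fix $\alpha$, independently of $J$, so that $c':=c\sqrt\alpha-C\alpha>0$. With probability at least $1-5n^{-\alpha}$, one of the points chosen in $W_i$ satisfies $Y_1+Y_2\le-c'\log n$. These events are independent over $i$, so they all fail with probability at most $(5n^{-\alpha})^J$.

Finally, $Y_3(z)$ has variance bound at most $C(\e)$, so w.h.p.\ $|Y_3|\le C(\e)\sqrt{\log n}$ at all chosen points. As $J$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Deep holes in dimension five and higher}
\begin{Proposition}
If $d\ge5$, then $\delta^I(t)\ge c\sqrt{\log n}$ with high probability.
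\end{Proposition}
\begin{proof}
Here $h=\sqrt{\log n}$. Let $a=\e h$ with $\e\in(0,1)$, and let $\Sigma=\{y:n-2a+1\le\|y\|\le n-a-1\}$.

\emph{Without deep holes, the odometer is small on $\Sigma$.} We claim that w.h.p.
\begin{equation}\label{eq:dicho}
B_{n-a}\not\subseteq A\qquad\text{or}\qquad\sum_{y\in\Sigma}u(y)\le Cha^2n^{d-1},
\end{equation}
with $C$ independent of $\e$. Let $f(y)=g(\|y\|)$, where $g(0)=0$ and $g'$ is defined as follows. It rises linearly from $0$ to $1$ on $[n-2a,n-a]$, falls linearly to $0$ on $[n-a,n-a+h]$, and vanishes elsewhere. Then $0\le f\le h$. The Hessian of $f$ has radial eigenvalue $g''$, and its other eigenvalues are nonnegative. Hence $\Delta f\ge c/a$ on $\Sigma$, $\Delta f(y)\ge0$ for $\|y\|\le n-a-1$, and $\Delta f\ge-1/h$ everywhere.

By Theorem~\ref{th:odo}, $u(y)\le Ch^2\1_A(y)$ for $\|y\|>n-a-1$. So \eqref{eq:green} gives
\[
\frac ca\sum_{y\in\Sigma}u(y)\le(u,\Delta f)+Ch|A\setminus B_{n-2a}|\le Ch|A\setminus B_{n-2a}|+|\cM(f)| .
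\]
Since $d\ge5$, \eqref{eq:mass} shows that $\cM(f)$ and $|A|-t=\cM(1)$ are $o(n^{d-1})$. If $B_{n-a}\subseteq A$, then $|A\setminus B_{n-2a}|=|A|-|B_{n-2a}|\le Can^{d-1}$. This proves \eqref{eq:dicho}.

Let $\mathcal Z$ be the set of points of $3\Z^d$ all of whose neighbours lie in $\Sigma$, so that $|\mathcal Z|\ge can^{d-1}$. Call $z\in\mathcal Z$ \emph{quiet} if $u\le m:=\lceil C_1\e\log n\rceil$ at all its neighbours. For a suitable $C_1$, the second alternative in \eqref{eq:dicho} implies that at least half of $\mathcal Z$ is quiet.

\emph{Creating a hole.} Fix $K$, and choose $C_1$ so that \eqref{eq:dicho} fails with probability at most $n^{-4K}$. The \emph{block} of $z\in\mathcal Z$ consists of the first $m$ instructions at each neighbour of $z$. Distinct blocks are disjoint. Let $\mu_z$ be the law of the block of $z$, and let $\mu^0$ be the point mass at the block with no particles. That block has probability $\nu(0)^{2dm}$, where $\nu(0)>0$ by \eqref{H}. We choose $\e$ so small that this probability is at least $1/n$, and hence at least $q:=2K\log n/|\mathcal Z|$.

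Sample instructions $\tau^+$ as usual, except that the block of each $z$ has law $(\mu_z-q\mu^0)/(1-q)$. Independently, put each $z\in\mathcal Z$ in a set $\mathcal S$ with probability $q$. Obtain $\tau$ from $\tau^+$ by deleting all particles from the blocks of the points of $\mathcal S$. Then $\tau$ has the original law. The odometer and the cluster of $\tau$ are dominated by those of $\tau^+$.

The law of $\tau^+$ has density at most $(1-q)^{-|\mathcal Z|}\le n^{3K}$ with respect to the original law. So \eqref{eq:dicho} holds for $\tau^+$ with probability at least $1-n^{-K}$. Under its first alternative, $B_{n-a}\not\subseteq A$ for $\tau$ as well. Under the second, $\mathcal S$ contains a point $z$ that is quiet for $\tau^+$, except with probability $(1-q)^{|\mathcal Z|/2}\le n^{-K}$. With the instructions $\tau$, this $z$ never receives a particle. In both cases $\delta^I(t)\ge a$.
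\end{proof}

\section{Gaussian fluctuations in dimension 3}\label{sec:three}
In this section $d=3$, so that $h=\sqrt{n\log n}$.

\subsection{The linearized field}
For $z\in\Z^3$, let $U_z(y)=\lfloor\Phi_{\|z\|}(y)\rfloor$ if $0<\|y\|<\|z\|$, and $U_z(y)=0$ otherwise. Define
\[
X(z)=\sum_y\sum_{j\le U_z(y)}p(y,z)\,(k_{y,j}-1).
\]
This is a sum of independent centred variables. We extend $X$ to $\R^3$ by multilinear interpolation in each unit cube, and set $X_t(\theta)=X(n\theta)$. For lattice points with $0<\|y\|<\|z\|$,
\begin{equation}\label{eq:pU}
p(y,z)\le C\|y-z\|^{-2}\le C,\qquad U_z(y)\le C\|y-z\|^2\,\|z\|/\|y\| .
\end{equation}
In particular, $X(z)$ has variance bound at most $C\|z\|$.

\begin{Lemma}\label{lem:field}
The functions $X_t/\sqrt n$ converge in law in $C(\mathbb S^2)$ to $\cX$. Moreover, with $v=\sigma^2(3\log2-1)/(6\pi)$, almost surely
\begin{equation}\label{eq:LIL}
\limsup_{t\to\infty}\frac{\max X_t}{\sqrt{n\log\log n}}=\limsup_{t\to\infty}\frac{\max(-X_t)}{\sqrt{n\log\log n}}=\sqrt{2v}.
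\end{equation}
Finally, with high probability, for all $z,z'\in B_{2n}\setminus B_{n/2}$,
\begin{equation}\label{eq:holder}
|X(z)|\le Ch,\qquad|X(z)-X(z')|\le C\sqrt{\|z-z'\|}\,\log n .
\end{equation}
\end{Lemma}
\begin{proof}
\emph{Increments.} Let $z,z'$ be lattice points with norms in $[N/2,4N]$, and let $\rho=\|z-z'\|\in[1,N]$. We claim that $X(z)-X(z')$ has variance bound at most $C\rho\log(2N/\rho)$. We may assume $\rho\le N/100$. By \eqref{eq:pU}, the sites with $\|y-z\|\le4\rho$ contribute at most $C\rho$. For the other sites,
\[
|p(y,z)-p(y,z')|\le C\rho\|y-z\|^{-3},\qquad|U_z(y)-U_{z'}(y)|\le1+C\rho\|y-z\|N/\br y .
\]
They contribute at most $C\sum_y(\rho^2\|y-z\|^{-4}+\rho\|y-z\|^{-3})N/\br y\le C\rho\log(2N/\rho)$. This proves the claim, and \eqref{eq:holder} follows from \eqref{eq:bern}.

Let $Q$ be a lattice cube of side $\ell\in[1,N]$ inside the same annulus. We apply \eqref{eq:bern} to the increments between successive dyadic grids of $Q$. At mesh $2^{-i}\ell$ there are at most $C8^i$ of them, and we use $s+C(i+1)$ in place of $s$. Summing over $i$ gives, for $s\ge1$,
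\begin{equation}\label{eq:osc}
\P\Big(\max_QX-\min_QX>C\sqrt{s\ell\log(2N/\ell)}+Cs\log^2N\Big)\le e^{-s}.
\end{equation}

\emph{Convergence.} Cover the sphere of radius $n$ by $C\e^{-2}$ cubes of side $\lceil\e n\rceil$, and take $s=3\log(1/\e)$ in \eqref{eq:osc}. This shows that $X_t/\sqrt n$ is tight. Now let $z/n\to\theta$ and $z'/n\to\theta'$, with $\theta,\theta'\in\mathbb S^2$. By Riemann summation, with the singularities controlled by \eqref{eq:pU},
\[
\frac1n\operatorname{Cov}(X(z),X(z'))\longrightarrow\sigma^2\int_{\|y\|<1}\Phi_1(y)\,p(y,\theta)\,p(y,\theta')\,dy .
\]
The coefficients are bounded, so Lindeberg's theorem gives Gaussian finite-dimensional limits with this covariance. For $r<1$ and $\omega\in\mathbb S^2$, we have $p(r\omega,\theta)=\sum_{\ell,m}r^\ell Y_{\ell m}(\omega)Y_{\ell m}(\theta)$. Also
\[
\int_0^1\Big(\frac2r+r^2-3\Big)r^{2\ell+2}\,dr=\frac3{(\ell+1)(2\ell+3)(2\ell+5)} .
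\]
So the limiting covariance is that of \eqref{eq:field}. For $\theta=\theta'$, using $\sum_mY_{\ell m}^2=(2\ell+1)/(4\pi)$, it equals
\[
\frac{\sigma^2}{4\pi}\int_0^1\frac{r(r+2)(1+r^2)}{(1+r)^2}\,dr=v .
\]
Thus $\Var X(z)=(v+o(1))\|z\|$ as $z\to\infty$ in $\Z^3$.

\emph{Upper bound in \eqref{eq:LIL}.} We have $\log\E e^{\lambda X(z)}=(1+O(\lambda))\lambda^2\Var X(z)/2$ for small $\lambda$. Hence, for $x=o(\|z\|)$,
\[
\P(|X(z)|>x)\le2\exp\big(-(1+o(1))x^2/(2v\|z\|)\big).
\]
For $N=2^i$, cover $\{N\le\|z\|\le2N\}$ by $C\e^{-3}$ cubes of side $\lceil\e N\rceil$. Apply the last bound at one corner $z$ of each cube, with $x=(1+\e)\sqrt{2v\|z\|\log\log N}$. Apply \eqref{eq:osc} to each cube with $s=2\log\log N$. The resulting probabilities are summable in $i$, and we let $\e\to0$.

\emph{Lower bound in \eqref{eq:LIL}.} Fix a large integer $L$, and let $N=L^i$. Write $X(Ne_1)=X_i'+X_i''$, where $X_i''$ collects the sites $y\in B_{N/L}$. By \eqref{eq:pU}, $X_i''$ has variance bound at most $CN/L^2$. So almost surely $|X_i''|\le CL^{-1}\sqrt{N\log i}$ for large $i$. The $X_i'$ are independent, and $\Var X_i'\ge(v-CL^{-2}-o(1))N$. By the Berry--Esseen theorem, with error $O(N^{-1/2})$, for either sign and large $i$,
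\[
\P\Big(\pm X_i'\ge(1-\e)\sqrt{2\Var X_i'\,\log i}\Big)\ge1/i .
\]
These events therefore occur infinitely often. Since $\log i\sim\log\log N$, we conclude by choosing $t$ with $r(t)=N+O(1)$, using \eqref{eq:holder}, and letting $\e\to0$ and $L\to\infty$.
\end{proof}

\subsection{Linearization of the noise}
Set $\kappa=n^{0.35}$.

\begin{Lemma}\label{lem:lin}
Fix $C_1\ge1$. Let $z\in\Z^3$ and $R$ be such that $\big|\|z\|-n\big|\le C_1h$ and $\delta:=R-\|z\|\in[\kappa,C_1h]$. Uniformly in these parameters, with high probability,
\[
\cM(G_R(\cdot,z))=6\delta X(z)+O\big(h\sqrt\delta\,\log n\big).
\]
\end{Lemma}
\begin{proof}
Write $f=G_R(\cdot,z)$, $b(y)=6\delta p(y,z)$ and $s=\br{y-z}$. By Theorem~\ref{th:odo} and Lemma~\ref{lem:phi}, w.h.p.\ $u$ vanishes off $B_{2n}$, and on $B_{2n}$
\[
|u(y)-U_z(y)|\le E(y):=\big\lceil Ch(s+h)\,n/\br y+C(n/\br y)^3\big\rceil .
\]
Let $U^-=(U_z-E)_+$ where $s>2C_1h$, and $U^-=0$ elsewhere. Then $U^-\le\min(u,U_z)$ and $\max(u,U_z)-U^-\le CE$. We split
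\begin{multline*}
\cM(f)-6\delta X(z)=\sum_y\sum_{j\le U^-(y)}\big[\zeta_{y,j}(f)-(k_{y,j}-1)b(y)\big]\\
+\sum_y\sum_{U^-(y)<j\le u(y)}\zeta_{y,j}(f)-\sum_y\sum_{U^-(y)<j\le U_z(y)}(k_{y,j}-1)b(y),
\end{multline*}
and compute the variance bound of each sum.

In the first sum, a term is at most $(1+k_{y,j})\max_{y'\sim y}|f(y')-b(y)|$ in absolute value. By Lemma~\ref{lem:poisson}, this maximum is at most $C(\delta^2s^{-3}+s^{-2}\log n)$. With \eqref{eq:pU}, the variance bound is at most $C(\delta^4/h+n\log^2n)$.

In the second sum, Lemma~\ref{lem:green}(i) gives $\max_{y'\sim y}f(y')\le C\min(s^{-1},\delta s^{-2})$. The variance bound is at most $C\sum_yE(y)\min(s^{-2},\delta^2s^{-4})\le C(h^2\delta+h\delta^2\log n)$.

In the third sum, $|b(y)|\le C\delta s^{-2}$. The number of terms at $y$ is at most $\min(U_z,CE)\le Chsn/\br y+C(n/\br y)^3$. The variance bound is at most $Ch\delta^2\log n$.

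All three bounds are $O(h^2\delta\log n)$, and all coefficients are $O(\delta)$. The lemma follows from \eqref{eq:bern}.
\end{proof}

\subsection{Proof of Theorem \ref{th:gauss} and of Theorem \ref{th:main} for $d=3$}
By Theorem~\ref{th:odo} and \eqref{eq:holder}, there is $C_2$ such that w.h.p.\ $B_{n-C_2h}\subseteq A\subseteq B_{n+C_2h}$ and $|X|\le C_2h$ on $B_{2n}\setminus B_{n/2}$. We work on this event, and only need to consider sites in
\[
\mathcal A=\big\{z\in\Z^3:\big|\|z\|-n\big|\le2C_2h\big\}.
\]
Let $z\in\mathcal A$, $R=\|z\|+\delta$ with $\kappa\le\delta\le Ch$, and $f=G_R(\cdot,z)$. Then \eqref{eq:green} reads
\begin{equation}\label{eq:rep}
u(z)=(t\1_0-\1_A,f)+\cM(f)+\sum_{w\in\partial B_R}u(w)Pf(w).
\end{equation}
By \eqref{eq:G}, $G_R(0,z)=\frac3{2\pi}(\|z\|^{-1}-R^{-1})+O(n^{-2})$. Hence, whenever $|R'-n|\le Ch$,
\begin{equation}\label{eq:mean}
(t-\omega_3R'^3)\,G_R(0,z)=6\delta(n-R')+O(h\log n).
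\end{equation}

\emph{Step 1: occupied sites.} Take $\delta=\kappa$. In \eqref{eq:rep}, drop the last term and replace $\1_A$ by $\1_{B_R}$. By \eqref{eq:mean} with $R'=R$, the bound $\varphi_R\ge-C$ and Lemma~\ref{lem:lin}, w.h.p.
\[
u(z)\ge6\kappa\big(n-\|z\|-\kappa+X(z)\big)-Ch\sqrt\kappa\,\log n .
\]
Since $h\sqrt\kappa\log n=o(\kappa^2)$, we find that w.h.p., for all $z\in\mathcal A$,
\begin{equation}\label{eq:in}
\|z\|-X(z)\le n-2\kappa\quad\Longrightarrow\quad z\in A .
\end{equation}

\emph{Step 2: the odometer is small outside.} Take $R=n+3C_2h$, so that the last term in \eqref{eq:rep} vanishes. Let $z\in\mathcal A$ satisfy $\|z\|\ge R':=n+X(z)$. Then $\varphi_{R'}(z)=0$, so \eqref{eq:psi} and \eqref{eq:mean} give
\[
(t\1_0-\1_{B_{R'}},f)=-6\delta X(z)+O(h\log n).
\]
This cancels the main term in Lemma~\ref{lem:lin}, and we obtain
\[
u(z)\le(\1_{B_{R'}\setminus A},f)+Ch^{3/2}\log n .
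\]
By \eqref{eq:in} and \eqref{eq:holder}, every $y\in B_{R'}\setminus A$ satisfies
\[
R'-2\kappa-C\sqrt{\|y-z\|}\,\log n\le\|y\|<R' .
\]
At most $C4^i(\kappa+2^{i/2}\log n)$ such sites have $\|y-z\|\in[2^i,2^{i+1})$. At these sites $f\le C\min(2^{-i},h^28^{-i})$, by Lemma~\ref{lem:green}(i). Summing over $i$, w.h.p.\ for all $z\in B_{2n}\setminus B_{n/2}$,
\begin{equation}\label{eq:small}
\|z\|-X(z)\ge n\quad\Longrightarrow\quad u(z)\le Ch\kappa .
\end{equation}
Outside $\mathcal A$, this implication is trivial.

\emph{Step 3: empty sites.} Let $r=n^{0.43}$, so that $h\kappa=o(r^2)$. Suppose that $z\in\mathcal A$ and $\|z\|-X(z)\ge n+2r$. By \eqref{eq:holder}, \eqref{eq:small} applies at every site of $B_r(z)$. Proposition~\ref{prop:thin} then shows that w.h.p.\ $u(z)=0$ for all such $z$. Every site of $A\setminus\{0\}$ has a neighbour that topples. Hence w.h.p., for all $z\in\mathcal A$,
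\begin{equation}\label{eq:out}
\|z\|-X(z)\ge n+3r\quad\Longrightarrow\quad z\notin A .
\end{equation}

\emph{Conclusion.} By \eqref{eq:holder}, $X(z)=X_t(z/\|z\|)+O(\sqrt h\log n)$ on $\mathcal A$. Since $0.43<4/9$, the implications \eqref{eq:in} and \eqref{eq:out} give Theorem~\ref{th:gauss}(i). Part (ii) is contained in Lemma~\ref{lem:field}. By (i) and \eqref{eq:holder}, almost surely
\[
\delta^I(t)=\max(-X_t)_++O(n^{4/9}),\qquad\delta^O(t)=\max(X_t)_++O(n^{4/9}).
\]
Together with (ii), this proves the last claim of Theorem~\ref{th:gauss}. Together with \eqref{eq:LIL}, it proves Theorem~\ref{th:main} for $d=3$. \qed

\end{document}
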